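\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conventions}{Conventions}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MR}{M\mathbb{R}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\kb}{\bar{\kappa}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\thepart}{\Roman{part}}

\title[Root invariants at the prime 2]{Low dimensional root invariants at the prime 2:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrens tabulated the $2$--primary root invariants of sixteen $v_1$--periodic
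elements in stems at most $11$. We give a short derivation of the table which
uses no algebraic or filtered root invariants and no charts for stunted
projective spectra. Fifteen entries are confirmed. The remaining one is
incorrect: the root invariant of $2\zeta\in\pi_{11}$ is $\kappa^2\in\pi_{28}$,
and not $\bar q\in\pi_{32}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the table of root invariants in
\cite[Theorem~11.1]{Behrens}. Part~\ref{part:lifts} sets up some general facts
about $C_2$--equivariant maps of spheres. Part~\ref{part:calc} combines them
with the known homotopy groups of $S$ and $\tmf$ to compute every entry of the
table (Theorem~\ref{thm:main}).

The table cannot be proved exactly as printed, because the entry
$\bar q\in R(\bar\alpha_6)$ is false. We disprove it in
Corollary~\ref{cor:false} and show that the correct value is $\kappa^2$. The
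other fifteen entries are proved as stated.

\medskip
\begin{tabular}{l}
Part I\quad Equivariant lifts\\
\quad 2\quad Root invariants and weights\\
\quad 3\quad The bottom cells of a lift\\
\quad 4\quad Removing the image of $J$\\
\quad 5\quad An upper bound from Real bordism\\
Part II\quad Calculations\\
\quad 6\quad Input from the stable stems\\
\quad 7\quad An upper bound from the quaternion group\\
\quad 8\quad Four more upper bounds\\
\quad 9\quad The table of root invariants
\end{tabular}

\part{Equivariant lifts}\label{part:lifts}

To find a root invariant of $\alpha$ is to find an equivariant lift of $\alpha$
of the largest possible weight. Section~\ref{sec:weights} recalls this point of
view and the earlier computations. Section~\ref{sec:cells} records what the
first few attaching maps of a projective space say about a lift. In
Section~\ref{sec:J} we show that a lift can be made $K(1)$--locally trivial, and
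kept so while its weight is raised. In Section~\ref{sec:real} we bound the
weight of an element of small Adams filtration.

\begin{conventions}
Everything is completed at $2$, and $\pi_n=\pi_n(S)$.
\begin{description}
\item[$F^f$] The maps of classical Adams filtration at least $f$.
\item[$P_w$, $P_w^m$] The stunted real projective spectrum with cells in
dimensions $\ge w$, and its $m$--skeleton.
\item[$M$] The mod $2$ Moore spectrum, with maps $i\colon S\to M$ and
$p\colon M\to S^1$. We fix an extension $\bar\eta\colon\Sigma M\to S$ and a
coextension $\tilde\eta\colon S^2\to M$ of $\eta$. Recall that
$\bar\eta\tilde\eta\in2\pi_3$ and $2\cdot 1_M=i\eta p$.
\item[$S_K$] The $K(1)$--local sphere. A map to $S$ is \emph{$K$--trivial} if
its composite with $S\to S_K$ is null.
\item[$C_n$] The subgroup of $K$--trivial elements of $\pi_n$.
\item[ANSS] The Adams--Novikov spectral sequence, with $E_2$--term
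$\Ext(MU_*X)$.
\end{description}
\end{conventions}

\section{Root invariants and weights}\label{sec:weights}

Lin's theorem \cite{Lin} identifies $S^{-1}$ with the homotopy limit of the
$P_{-N}$, by maps $\iota\colon S^{-1}\to P_{-N}$. For non-zero $\alpha\in\pi_c$,
take the least $N$ with $\iota\alpha\neq0$. The root invariant $R(\alpha)$ is
the set of factorizations of $\iota\alpha$ through the bottom cell of $P_{-N}$.

Let $\lambda$ be the sign representation of $C_2$. Another form of Lin's theorem
says that the equivariant stable stems are
$$\Pi_{c,w}:=\pi^{C_2}_{c+w\lambda}(S)=[\Sigma^cP_w,S].$$
We call $w$ the \emph{weight}. These groups form an algebra over $\pi_*$. The
Adams filtration and $K$--triviality of an element refer to the map
$\Sigma^cP_w\to S$. Thus $F^f\cdot F^{f'}\subseteq F^{f+f'}$, the $K$--trivial
elements form an ideal, and $\Pi_{c,w}\subseteq F^1$ when $c+w>0$.

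There are two multiplicative homomorphisms: geometric fixed points
$\Phi\colon\Pi_{c,w}\to\pi_c$, and the underlying map
$U\colon\Pi_{c,w}\to\pi_{c+w}$, which is restriction to the bottom cell. They
lie in exact sequences
\begin{gather}
\pi_{c+w+1}\xrightarrow{\tr}\Pi_{c,w+1}\xrightarrow{a}\Pi_{c,w}
\xrightarrow{U}\pi_{c+w},\label{eq:U}\\
\pi_c(P_{-w})\to\Pi_{c,w}\xrightarrow{\Phi}\pi_c
\xrightarrow{\iota}\pi_{c-1}(P_{-w}).\label{eq:Phi}
\end{gather}
The first comes from $S^w\to P_w\to P_{w+1}$. We have $\Phi a=\Phi$,
$\Phi\tr=0$ and $\tr(\gamma)=\gamma\tr(1)$. The first map of \eqref{eq:Phi},
followed by $U$, is the boundary map of $S^{-w-1}\to P_{-w-1}\to P_{-w}$.

\begin{defn}
A \emph{lift} of $\alpha\in\pi_c$ is an element $x\in\Pi_{c,w}$ with
$\Phi(x)=\alpha$. For $\alpha\ne0$, let $w(\alpha)$ be the largest weight of a
lift.
\end{defn}

By \eqref{eq:Phi} we have $w(\alpha)=N-1$. By \eqref{eq:U}, a lift $x$ of this
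weight has $U(x)\neq0$.

\begin{thm}[Bruner--Greenlees \cite{BG}]\label{thm:BG}
Up to sign, $R(\alpha)$ consists of the elements $U(x)$, for $x$ a lift of
$\alpha$ of weight $w(\alpha)$.
\end{thm}

Lifts can be multiplied, as Bruner exploited in \cite{BrunerRemarks}. We start
from three classical kinds.
\begin{description}
\item[Hopf maps] The complex, quaternionic and octonionic Hopf maps are
equivariant for involutions fixing the preceding division algebra. They give
lifts
$$\hat2\in\Pi_{0,1},\qquad\hat\eta\in\Pi_{1,2},\qquad\hat\nu\in\Pi_{3,4}$$
of $2$, $\eta$, $\nu$, with underlying maps $\eta$, $\nu$, $\sigma$ up to sign.

\item[Norms] The smash square of $\alpha\in\pi_c$ is a lift
$N(\alpha)\in\Pi_{c,c}$ with underlying map $\alpha^2$ (Jones \cite{Jones}). It
is the composite $\Sigma^cP_c=D_2S^c\to D_2S\to S$. The functor $D_2$ preserves
maps which are zero in mod $2$ homology, so $\alpha\in F^f$ implies
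$N(\alpha)\in F^f$.

\item[Landweber's maps] If $w=2k-1>0$ and $w\equiv\pm1\pmod8$, then $2^k$ has a
lift $\ell_w\in\Pi_{0,w}$ (Landweber \cite[Theorem~2.2]{Landweber}; see also
\cite{GI0}).
\end{description}

The earlier work on the table is as follows.
\begin{itemize}
\item The first few entries are in Mahowald--Ravenel \cite{MR}.
\item Behrens \cite{Behrens} treats all sixteen. He uses his filtered root
invariants \cite{BehrensASS}, Bruner's machine computations of algebraic root
invariants \cite{BrunerExt} and of $\Ext$ for stunted projective spectra, and
Mahowald's metastable tables \cite{Mahowald}.
\item Belmont and Isaksen \cite{BI} recover ten entries from their computation
of the $\RR$--motivic stable stems. Guillou and Isaksen \cite{GI} add
$R(8\sigma)$ by computing $C_2$--equivariant stems.
\item For the five entries $\mu$, $\eta\mu$, $\zeta$, $2\zeta$, $4\zeta$ we know
of no second proof. Zhang and Zhang \cite{ZZ} quote them from \cite{Behrens}.
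Quigley \cite{Quigley} computes related $\tmf$--based invariants.
\end{itemize}
We use none of these computations.

\section{The bottom cells of a lift}\label{sec:cells}

\begin{lem}\label{lem:cells}
Let $x\in\Pi_{c,w}$, $s=c+w$ and $\beta=U(x)$.
\begin{enumerate}
\item If $w$ is odd then $2\beta=0$. If $w$ is even then $U(\tr\gamma)=2\gamma$
for $\gamma\in\pi_s$. Hence if $w(\alpha)$ is even, no element of $R(\alpha)$ is
divisible by $2$.
\item If $w\equiv2\pmod4$ then $\eta\beta\in2\pi_{s+1}$. If $w\equiv3\pmod4$
then $\eta\beta=0$.
\item Let $w\equiv4\pmod8$, so that
$P_w^{w+3}\simeq S^w\vee\Sigma^{w+1}M\vee S^{w+3}$. Let
$g\colon\Sigma^{s+1}M\to S$ be the restriction of $x$ to the middle summand, and
put $U'(x)=gi\in\pi_{s+1}$. Then
\begin{equation}\label{eq:nu}
\nu\beta+g\tilde\eta\in2\pi_{s+3}.
\end{equation}
Moreover $U'(ax')=U(x')$ and $U'(\tr\gamma)=\eta\gamma$.
\end{enumerate}
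\end{lem}

\begin{proof}
The map $x$ annihilates the attaching maps of $P_w$, and $\tr(1)$ is the
connecting map $P_w\to S^w$ of $P_{w-1}$. The relevant components of these maps
are detected by $Sq^1$, $Sq^2$ and $Sq^4$.

Each even cell is attached to the preceding cell by $2$. This gives (1): if $w$
is even and $\beta=2\gamma$, then $x-\tr\gamma$ is divisible by $a$. For
$w\equiv2\pmod4$ the $(w{+}2)$--cell is attached to $S^w\vee S^{w+1}$ by
$(\eta,2)$, and for $w\equiv3\pmod 4$ it is attached by $\eta$ on the bottom
cell. This gives (2). Applied to $P_{w-1}$, it also gives the formula for
$U'(\tr\gamma)$.

In (3), the splitting holds because $4\lambda$ is trivial over $\RR P^3$ and the
top cell of $\RR P^3$ splits off stably. The $(w{+}4)$--cell is attached to the
three summands by an odd multiple of $\nu$, by $\pm\tilde\eta$, and by $\pm2$.
The formula for $U'(ax')$ is immediate.
\end{proof}

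\begin{lem}\label{lem:y}
There are elements
$$y_\eta\in\Pi_{-11,12},\qquad y_\nu\in\Pi_{-13,16},\qquad
y_{\nu^2}\in\Pi_{-5,11}$$
of $F^1\cap\ker\Phi$ with underlying maps $\eta$, $\nu$ and $\nu^2$.
\end{lem}

\begin{proof}
By \eqref{eq:Phi}, a class $\beta\in\pi_s$ underlies an element of $\ker\Phi$ of
weight $w$ exactly when $\beta$ is null on the bottom cell of
$P_{-w-1}^{-w+s}$. By James periodicity this depends only on $w$ modulo $4$ if
$s=1$, and on $w$ modulo $8$ if $s\le6$. The elements $\eta-a^2\hat\eta$,
$\nu-a^4\hat\nu$ and $N(\nu)-a\hat\nu$ of $\ker\Phi$ have weights $0$, $0$, $3$
and underlying maps $\eta$, $\nu$, $\nu^2$.
\end{proof}

\section{Removing the image of $J$}\label{sec:J}

Recall that $\pi_n\to\pi_n(S_K)$ is onto for $n\ge2$ \cite{Adams,Bousfield}.

\begin{lem}\label{lem:normalize}
Let $x\in\Pi_{c,w}$ with $c\ge2$, $w>0$ and $w\equiv\pm1\pmod8$. There is a
class in $\pi_c(S_K)$ such that $x-\gamma\ell_w$ is $K$--trivial for every
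$\gamma\in\pi_c$ mapping to this class.
\end{lem}

\begin{proof}
It suffices to show that $\ell_w\colon P_w\to S$ is a $K(1)$--equivalence. Write
$w=2k-1$. From the $K$--theory of $\RR P^{2k-2}$ we see that $K^1(P_w)=0$, and
that $K^0(P_w)$ is the copy of $\ZZ_2$ in $K^0(BC_2)$ generated by
$2^{k-1}(1-\lambda)$. The restriction of $\ell_w$ to $P_0=BC_{2+}$ is the
element of the Burnside ring with $U=0$ and $\Phi=2^k$, namely
$2^{k-1}(2-[C_2])$. Its image in $K$--theory is this generator.
\end{proof}

Let $W_f\to S$ be the $f^{\mathrm{th}}$ stage of a minimal Adams resolution. We
call a pair $(n,f)$ \emph{good} if
\begin{itemize}
\item every class of the Adams $E_2$--term in stem $n$ and filtration less than
$f$ is a permanent cycle, and
\item $F^f\pi_n\to\pi_n(S_K)$ is onto.
\end{itemize}
In particular $(n,0)$ is good for all $n\ge2$. The kernel of
$\pi_{n-1}W_{j+1}\to\pi_{n-1}W_j$ consists of the boundaries of classes in stem
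$n$ and filtration $j$, and a permanent cycle has boundary zero. So for a good
pair,
\begin{equation}\label{eq:inj}
\pi_{n-1}(W_f)\to\pi_{n-1}\quad\text{is injective.}
\end{equation}

\begin{lem}\label{lem:divide}
Let $x\in F^f\Pi_{c,w}$ be $K$--trivial with $U(x)=0$, and suppose that
$(c+w+1,f)$ is good. Then $x=ax'$ for a $K$--trivial $x'\in F^f\Pi_{c,w+1}$.
\end{lem}

\begin{proof}
Factor $x$ through $W_f$. By \eqref{eq:inj} the factorization is null on the
bottom cell, so $x=ax''$ with $x''\in F^f$. Since $ax''$ is $K$--trivial, the
image of $x''$ in $S_K$ is the transfer of a class in $\pi_{c+w+1}(S_K)$. Choose
$\gamma\in F^f\pi_{c+w+1}$ mapping to that class, and set $x'=x''-\tr\gamma$.
\end{proof}

\section{An upper bound from Real bordism}\label{sec:real}

Let $\rho=1+\lambda$. We use the following properties of the Real bordism
spectrum $\MR$ (see Hu--Kriz \cite{HK} and Hill--Hopkins--Ravenel \cite{HHR}).
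\begin{itemize}
\item $\Phi\MR=MO$, and $\MR\wedge\MR$ is a free $\MR$--module on the unit and
on further generators in degrees $n\rho$.
\item For all $n\in\ZZ$, the map $U\colon\pi_{n\rho}\MR\to\pi_{2n}MU$ is an
isomorphism, and $\pi_{n\rho-d}\MR=0$ for $d=1,2,3$.
\end{itemize}
The analog of \eqref{eq:U} for $\MR$ contains the segment
$$\pi_{(n-1)\rho-2}\MR\to\pi_{2n-4}MU\to\pi_{n\rho-4}\MR\to
\pi_{(n-1)\rho-3}\MR,$$
so $\pi_{n\rho-4}\MR$ is torsion-free.

The composite $\Phi U^{-1}$ is a map of Hopf algebroids from $(MU_*,MU_*MU)$ to
$(MO_*,MO_*MO)$ which halves degrees. It kills $2$, and it kills $v_1$ because
$MO_1=0$. The Adams spectral sequence based on $MO$ is the classical one, so we
obtain a multiplicative map
$$h\colon\Ext^{f,2n}(MU_*)\to\Ext_A^{f,n}(\FF_2,\FF_2).$$

The next lemma uses the Real Adams--Novikov tower of \cite{HK}. It takes the
place of the comparison between $\RR$--motivic and equivariant stems \cite{BGI}
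on which \cite{BI} relies.

\begin{lem}\label{lem:real}
Let $c>0$, let $\alpha\in\pi_c$ have Adams filtration exactly $f\le4$, and let
$x$ be a lift of $\alpha$ of weight $w=c+f$. Then there is a class
$z\in\Ext^{f,2w}(MU_*)$ with $h(z)\ne0$. If $U(x)=0$, then $z$ can be taken to
be the target of an ANSS differential.
\end{lem}

\begin{proof}
The element $x$ has degree $w\rho-f$, and it lies in a finite group. Let $I$ be
the fiber of $S\to\MR$. Then $\MR\wedge I^{\wedge j}$ is a wedge of spectra
$\Sigma^{n\rho-j}\MR$. The obstruction to lifting $x$ from $I^{\wedge j}$ to
$I^{\wedge (j+1)}$ therefore lies in a sum of groups $\pi_{m\rho-(f-j)}\MR$.
These vanish for $1\le f-j\le3$. If $f-j=4$, then $j=0$, and the obstruction is
the image of $x$ in a torsion-free group. So $x$ lifts to $I^{\wedge f}$.

Applying $U$, we get a lift of $U(x)$ to the $f^{\mathrm{th}}$ stage of the
Adams--Novikov tower. Let $z$ be its class. If $U(x)=0$, then $z$ is zero in
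$E_\infty$. Applying $\Phi$, we get a lift of $\alpha$ to the $f^{\mathrm{th}}$
stage of the $MO$--Adams tower, with class $h(z)$. This is non-zero because
$\alpha\notin F^{f+1}$.
\end{proof}

\begin{prop}\label{prop:low}
If $c>0$ and $\alpha\in\pi_c$ has Adams filtration $f\le3$, then
$w(\alpha)\le c+f$. Furthermore $w(\sigma)\le7$ and $w(8\sigma)\le11$.
\end{prop}

\begin{proof}
If $w(\alpha)>c+f$, there is a lift $x$ of weight $c+f$ with $U(x)=0$. No
non-zero class of filtration $f\le3$ is hit in the ANSS, since $d_2=0$ and
$\Ext^0$ vanishes in positive degrees. This proves the first claim.

For the others we use Novikov's description of the $1$--line
\cite[Sections~5.2 and~5.3]{Ravenel}. We have $\Ext^{1,8}=\ZZ/16$ and
$\Ext^{1,16}=\ZZ/32$, and $d_3(\Ext^{1,20})=\alpha_1^3\Ext^{1,16}$. Choose
$b\in MU_8$ with $b\equiv v_1^4\pmod2$ and $\eta_R(b)=b+16b'$. Then
$\Ext^{1,16}$ is generated by
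$$\bigl(\eta_R(b^2)-b^2\bigr)/32=bb'+8b'^2,$$
which lies in the ideal $(2,v_1)$. Hence $h$ vanishes on $\Ext^{1,16}$, and
therefore on $d_3(\Ext^{1,20})$. By Lemma~\ref{lem:real}, $\sigma$ has no lift
of weight $8$, and $8\sigma$ has no lift $x$ of weight $11$ with $U(x)=0$.
\end{proof}

\part{Calculations}\label{part:calc}

Let $\mu\in\pi_9$ and $\zeta\in\pi_{11}$ be detected by $Ph_1$ and $Ph_2$, so
that $\eta^2\mu=4\zeta$. In the notation of \cite{Behrens} we have
$\mu=\bar\alpha_5$, $\zeta=\bar\alpha_{6/2}$ and $2\zeta=\bar\alpha_6$.

Proposition~\ref{prop:low} gives sharp upper bounds for eleven of the sixteen
elements. After listing our input in Section~\ref{sec:input}, we prove in
Section~\ref{sec:Q8} that $w(4\zeta)\le22$. In Section~\ref{sec:upper} this one
inequality yields the bounds for $\mu$, $\eta\mu$, $\zeta$ and $2\zeta$. In
Section~\ref{sec:table} we construct lifts which attain all sixteen bounds.

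\section{Input from the stable stems}\label{sec:input}

The facts about the sphere listed here are classical. See Toda \cite{Toda} and,
for the whole range, Bruner--Rognes \cite[Chapter~11]{BR}.

The following table gives generators of the cyclic summands of $C_n$, with their
Adams filtrations in parentheses. A generator followed by three numbers has
order $8$, and the numbers refer to its multiples by $1$, $2$ and $4$. The other
generators have order $2$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|}
\hline
$n$ & $C_n$\\
\hline
16 & $\eta_4\,(2)$\\
18 & $\nu^*\,(2,3,4)$\\
19 & $\bar\sigma\,(3)$\\
20 & $\kb\,(4,5,6)$\\
21 & $\nu\nu^*\,(3)$, $\eta\kb\,(5)$\\
22 & $\nu\bar\sigma\,(4)$, $\eta^2\kb\,(8)$\\
23 & $\sigma\eta_4\,(4)$, $\nu\kb\,(5,6,9)$\\
24 & $\eta\sigma\eta_4\,(5)$\\
\hline
\end{tabular}
\quad
\begin{tabular}{|c|l|}
\hline
$n$ & $C_n$\\
\hline
25, 27, 29 & $0$\\
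26 & $\nu^2\kb\,(6)$\\
28 & $\kappa^2=\epsilon\kb\,(8)$\\
30 & $\theta_4\,(2)$\\
31 & $\eta\theta_4\,(3)$, $\bar n\,(5)$\\
32 & $\eta_5\,(2)$, $\kappa_1\,(4)$, $\bar q\,(6)$\\
33 & $\eta\eta_5\,(3)$, $\nu\theta_4\,(4)$, $\eta\bar q\,(7)$\\
&\\
\hline
\end{tabular}
\end{center}

In particular, $\eta_4$, $\nu^*$ and $\bar q$ denote $K$--trivial elements
detected by $h_1h_4$, $h_2h_4$ and $q$. We also use the following.
\begin{itemize}
\item[(S1)] For $18\le n\le33$, the subgroup $C_n$ has a complement in $\pi_n$
contained in $F^9$. The complement is zero for $n\equiv4,5,6\pmod8$. Hence
$\nu\pi_{25}=\eta\pi_{27}=0$.
\item[(S2)] In stems $19,\dots,28$, $32$ and $33$, all classes of Adams
filtration at most $6$ are permanent cycles. So $(n,f)$ is good for these $n$
and all $f\le7$.
\item[(S3)] We have $\eta\sigma^2=0$, $\pi_{11}\cdot\pi_{17}=0$ and
$\pi_{24}=\eta\pi_{23}$. Also $4\kb=\nu^2\kappa$, where
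$\kappa\in C_{14}\cap F^4$.
\item[(S4)] We have $\pi_9\subseteq F^3$, $\pi_{11}\subseteq F^5$ and
$\pi_{34}\subseteq F^3$. The group $F^4\pi_9$, generated by $\eta\epsilon$ and
$\mu$, maps onto $\pi_9(S_K)$.
\item[(S5)] If $\gamma\in\pi_{32}$ is detected by $h_1h_5$, then every element
of $\langle\gamma,2,\eta\rangle$ has Adams filtration exactly $3$. Indeed, by
Moss's theorem \cite{Moss} the bracket is detected by
$\langle h_1h_5,h_0,h_1\rangle=h_0h_2h_5$, and its indeterminacy lies in $F^4$.
\end{itemize}
Since $\pi_{24}=\eta\pi_{23}$,
\begin{equation}\label{eq:24}
\text{every map $\Sigma^{24}M\to S$ has the form $\gamma\bar\eta+\delta p$, with
$\gamma\in\pi_{23}$ and $\delta\in\pi_{25}$.}
\end{equation}

Finally, we need two facts about $\tmf$. See \cite{Bauer} and
\cite[Chapters~9 and~11]{BR}; the last product is also in
\cite[Section~6.4.7]{CDN}.
\begin{itemize}
\item[(T1)] The group $\pi_{31}\tmf$ is zero. The torsion subgroup of
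$\pi_{32}\tmf$ is $\ZZ/2$, generated by the image $q$ of $\bar q$, and
$\eta q\ne0$.
\item[(T2)] There are classes $[\eta\Delta]\in\pi_{25}\tmf$ and
$[\nu\Delta^2]\in\pi_{51}\tmf$ with
$$2[\eta\Delta]=0,\qquad q[\eta\Delta]=\nu^2[\nu\Delta^2],\qquad
\epsilon[\nu\Delta^2]=\kappa\kb[\eta\Delta]\notin\eta\,\pi_{58}\tmf.$$
\end{itemize}
In \cite{BR} the classes $q$, $[\eta\Delta]$ and $[\nu\Delta^2]$ are called
$\epsilon_1$, $\eta_1$ and $\nu_2$.

\section{An upper bound from the quaternion group}\label{sec:Q8}

Put $X=\Sigma P_{-23}$, so that $\iota\in\pi_0X$. Let $E$ be $MU$, complex
$K$--theory or a Morava $E$--theory, with complex orientation $t$ of degree
$-2$. We recall the standard description of $E_*X$, which is natural in $E$ (see
\cite[Section~16]{GM} and \cite{AMS}). It is the quotient of
$$\pi_*E^{tC_2}=E_*((t))/([2](t))$$
by the image of $t^{12}E_*[[t]]$, and $\iota$ corresponds to $1$. The filtration
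by powers of $t$ is the filtration of $X$ by Moore spectra. Its quotients are
copies of $E_*/2$.

The element $\eta^2\mu\,\iota$ is represented in the ANSS by
$\alpha_1^2\alpha_5\iota\in\Ext^{3,14}(MU_*X)$. We detect this class on a finite
subgroup of the Morava stabilizer group, a method that goes back to Ravenel
\cite{RavenelArf}.

\begin{lem}\label{lem:Q8}
The image of $\alpha_1^2\alpha_5\iota$ in $\Ext^{3,14}((MU_*X)/2)$ is non-zero.
\end{lem}

\begin{proof}
Let $E$ be the Morava $E$--theory of the supersingular elliptic curve over
$\FF_4$, with $E_*=W(\FF_4)[[u_1]][u^{\pm1}]$ and $|u|=2$. The quaternion group
$Q_8$ acts, and its central element $-1$ acts on $E_{2n}$ by $(-1)^n$. It is
enough to show that our class has non-zero image in $H^3(Q_8;(E_{14}X)/2)$.

Modulo $2$ we have $[2](t)=v_1t^2+(\text{unit})t^4+\cdots$. So the degree zero
part of $E_*[[t]]/(2,[2](t)/t^2)$ is the discrete valuation ring
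$\mathcal O=\FF_4[[\tau]]$, where $\tau=ut$, and $v_1/u$ has valuation $2$. Its
fraction field is $L=(\pi_0E^{tC_2})/2$. Dividing by the invariant $v_1^7$ gives
an isomorphism of $Q_8$--modules
$$(E_{14}X)/2\cong L/\tau^{-2}\mathcal O.$$
Our class comes from $\omega=v_1^{-7}\alpha_1^2\alpha_5\in H^3(Q_8;L)$. We must
show that $\omega$ is not in the image of $H^3(Q_8;\tau^{-2}\mathcal O)$.

The center $Z=\{\pm1\}$ acts trivially on $L$, because $[2](t)=0$ implies
$[-1](t)=t$. Thus $H^*(Z;L)=L[e]$ with $|e|=1$. For odd $n$, the class
$\alpha_n$ is given by the cocycle $g\mapsto(gv_1^n-v_1^n)/2$, so it restricts
to $v_1^ne$. Hence $\omega$ restricts to $e^3$.

The cohomology of $Q_8$ has period $4$. So restriction to $Z$ on $H^3$ may be
identified with restriction on the Tate group $\hat H^{-1}$, which is the sum
over coset representatives \cite[Chapter~VI]{Brown}. In our case this sum is
$$\Tr=(1+\mathbf i)(1+\mathbf j),$$
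where $\mathbf i$ and $\mathbf j$ generate $Q_8$. It therefore suffices to show
that $1\notin\Tr(\tau^{-2}\mathcal O)$.

A $2$--group acts trivially on a one-dimensional $\FF_4$--vector space. So each
of $1+\mathbf i$ and $1+\mathbf j$ raises valuations, and
$\Tr(\tau^{-1}\mathcal O)\subseteq\tau\mathcal O$. In characteristic $2$ we also
have $\Tr(\tau^{-2})=\Tr(\tau^{-1})^2$. Hence
$\Tr(\tau^{-2}\mathcal O)\subseteq\tau\mathcal O$.
\end{proof}

\begin{prop}\label{prop:top}
We have $w(\eta^2\mu)\le22$.
\end{prop}

\begin{proof}
We must show that $\eta^2\mu\,\iota\ne0$ in $\pi_{11}X$. As $MU_*X$ is even, the
only differential that could hit $\alpha_1^2\alpha_5\iota$ is a $d_3$ from the
group $G=\Ext^{0,12}(MU_*X)$ of primitives.

The leading coefficient of a non-zero primitive is a non-zero primitive of
$MU_*/2$, that is, a power of $v_1$. It remains non-zero in $K_*/2$, so $G$
embeds in $K_{12}X\cong\QQ_2/2^{12}\ZZ_2$. The operation $\psi^3$ acts on this
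group by $3^6$ and fixes $G$. Since $3^6-1=8\cdot91$, the group $G$ is cyclic of
order at most $8$.

The existence of $\ell_{23}$ shows that $2^{12}\iota=0$. So $2^9\iota$ extends
to a map $\varphi\colon S/8\to X$. Since $\Ext^{1,12}(MU_*)=\ZZ/8$
\cite[Section~5.2]{Ravenel}, there is a primitive $b\in MU_{12}/8$ congruent to
$v_1^6$ modulo $2$. The class $\varphi_*b=2^9b\iota$ has order $8$ in $K_{12}X$,
so it generates $G$. Now $d_3(\varphi_*b)=\varphi_*d_3(b)$, and the composite
$$MU_*/8\xrightarrow{\varphi_*}MU_*X\to(MU_*X)/2$$
is zero. Thus $d_3(G)$ maps to zero in $\Ext^3((MU_*X)/2)$. By
Lemma~\ref{lem:Q8} it does not contain $\alpha_1^2\alpha_5\iota$.
\end{proof}

\section{Four more upper bounds}\label{sec:upper}

In this section $\beta$, $g$ and $U'$ are as in Lemma~\ref{lem:cells}(3).

\begin{lem}\label{lem:tmf}
For every $x\in\Pi_{11,20}$, the element $U'(x)\in\pi_{32}$ maps to zero in
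$\pi_{32}\tmf$.
\end{lem}

\begin{proof}
Suppose not, and map everything to $\tmf$. By (T1) we have $gi=q$ and $\beta=0$.
Then \eqref{eq:nu} says that $g\tilde\eta$ is divisible by $2$, so
$[\eta\Delta]g\tilde\eta=0$.

Let $g'\colon\Sigma^6M\to S$ extend $\nu^2$. By (T2), the maps $[\eta\Delta]g$
and $[\nu\Delta^2]g'$ agree on the bottom cell. Their composites with
$\tilde\eta$ therefore agree modulo $\eta\,\pi_{58}\tmf$. But
$g'\tilde\eta\in\langle\nu^2,2,\eta\rangle$, and this bracket is $\epsilon$
modulo $\eta\sigma$ \cite{Toda}. So
$\epsilon[\nu\Delta^2]\in\eta\,\pi_{58}\tmf$, contrary to (T2).
\end{proof}

\begin{cor}\label{cor:false}
No element of $\pi_{32}$ detected by $q$ is a root invariant of an element of
$\pi_{11}$.
\end{cor}

\begin{proof}
Two elements detected by $q$ differ by a class in $\eta\pi_{31}$, so by (T1)
each has non-zero image in $\tmf$. A root invariant in this degree has the form
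$U(x')=U'(ax')$ with $x'\in\Pi_{11,21}$, so it maps to zero.
\end{proof}

\begin{rmk}
The treatment of $\bar\alpha_6$ in \cite[Section~11]{Behrens} asserts, in the
proof of its claim (3), that $\bar q$ on the $-22$--cell extends down to the
$-25$--cell. The obstruction to this is $\langle\eta,2,\bar q\rangle$ modulo $2$
and $\eta$. The proof of Lemma~\ref{lem:tmf} shows that it is non-zero.
\end{rmk}

\begin{prop}\label{prop:upper}
We have $w(\eta\mu)\le18$, $w(\mu)\le14$, $w(2\zeta)\le17$ and $w(\zeta)\le15$.
\end{prop}

\begin{proof}
\emph{The element $\eta\mu$.} Suppose it has a lift of weight $19$. Since
$\pi_{29}=0$, it has a lift $x$ of weight $20$, and $\beta\in\{0,\theta_4\}$.
Write $U'(x)=m\eta\theta_4+\gamma$ with $m\in\{0,1\}$ and
$\gamma\in F^5\pi_{31}$. Then $2\gamma=0$, so by \eqref{eq:inj} and (S2),
$\gamma$ has an extension $\bar\gamma\in F^5$ over the Moore spectrum. Thus
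$g=m\theta_4\bar\eta+\bar\gamma+\delta p$ for some $\delta\in\pi_{32}$. Now
\eqref{eq:nu} gives
$$\nu\beta\in2\pi_{33}+\eta\pi_{32}+F^5=\{0,\eta\eta_5\}+F^5.$$
As $\nu\theta_4$ has filtration exactly $4$, we get $\beta=0$. So $x=ax'$, and
$\hat\eta x'$ is a lift of $\eta^2\mu$ of weight $23$. This contradicts
Proposition~\ref{prop:top}.

\emph{The element $\mu$.} Suppose $x$ is a lift of weight $15$. Its restriction
to the bottom two cells has the form \eqref{eq:24}. This is annihilated by
$\nu$, because $\nu\bar\eta\in[\Sigma^4M,S]=0$ and $\nu\pi_{25}=0$. The
restriction of $\hat\eta$ to $\Sigma P_2^3=S^3\vee S^4$ is $(\pm\nu,0)$. So
$\hat\eta x$ vanishes on the bottom two cells of $\Sigma^{10}P_{17}$. This gives
a lift of $\eta\mu$ of weight $19$, which we have just excluded.

\emph{The element $2\zeta$.} Suppose it has a lift of weight $17$ with
underlying map zero. By Lemma~\ref{lem:normalize} and the relation
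$\pi_{11}\cdot\pi_{17}=0$, it has such a lift which is $K$--trivial. We apply
Lemma~\ref{lem:divide} three times, with $f=0$. In weight $18$ the underlying
map lies in $\pi_{29}=0$. In weight $19$ it vanishes by
Lemma~\ref{lem:cells}(2), since $\eta\theta_4\neq0$. We reach a $K$--trivial
lift $x$ of weight $20$. Then $\beta\in C_{31}$, so $2\beta=0$, and
$\gamma=U'(x)$ lies in $C_{32}$.

By \eqref{eq:nu} we have $g\tilde\eta\in\nu\pi_{31}+2\pi_{34}\subseteq F^4$. So
(S5) shows that $\gamma$ is not detected by $h_1h_5$. Hence $\gamma\in F^4$, and
$\eta\gamma$ lies in $C_{33}\cap F^5=\{0,\eta\bar q\}$. By Lemma~\ref{lem:tmf}
and (T1), $\eta\gamma=0$. The restriction of $2x$ to the bottom three cells is
therefore $(2\beta,2g)=(0,\gamma\eta p)=0$. This gives a lift of $4\zeta$ of
weight $23$, contradicting Proposition~\ref{prop:top}.

\emph{The element $\zeta$.} Suppose $x$ is a lift of weight $16$. Then
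$U(\hat2x)\in\eta\pi_{27}=0$. This gives a lift of $2\zeta$ of weight $18$,
which we have just excluded.
\end{proof}

\section{The table of root invariants}\label{sec:table}

\begin{thm}\label{thm:main}
For each $\alpha$ below, $w(\alpha)$ is as listed, and $R(\alpha)$ contains an
odd multiple of the element in the last column.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|}
\hline
$\alpha$ & $w(\alpha)$ & $R(\alpha)$\\
\hline
$\eta$ & $2$ & $\nu$\\
$\eta^2$ & $4$ & $\nu^2$\\
$\eta^3$ & $6$ & $\nu^3$\\
$\nu$ & $4$ & $\sigma$\\
$2\nu$ & $5$ & $\eta\sigma$\\
$\sigma$ & $7$ & $\sigma^2$\\
$2\sigma$ & $9$ & $\eta_4$\\
$4\sigma$ & $10$ & $\eta\eta_4$\\
\hline
\end{tabular}
\qquad
\begin{tabular}{|c|c|c|}
\hline
$\alpha$ & $w(\alpha)$ & $R(\alpha)$\\
\hline
$8\sigma$ & $11$ & $\eta^2\eta_4$\\
$\eta\sigma$ & $10$ & $\nu^*$\\
$\eta^2\sigma$ & $12$ & $\nu\nu^*$\\
$\mu$ & $14$ & $\nu\kb$\\
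$\eta\mu$ & $18$ & $\kappa^2=\epsilon\kb$\\
$\eta^2\mu$ & $22$ & $\eta\bar q$\\
$\zeta$ & $15$ & $\nu^2\kb$\\
$2\zeta$ & $17$ & $\kappa^2=\epsilon\kb$\\
\hline
\end{tabular}
\end{center}
\end{thm}

Only the last entry differs from \cite[Theorem~11.1]{Behrens}.

\begin{proof}
By Propositions~\ref{prop:low}, \ref{prop:top} and~\ref{prop:upper}, the listed
weights are upper bounds. By Theorem~\ref{thm:BG}, it remains to produce a lift
of each listed weight and to identify its underlying map. That map is
automatically non-zero. If the weight is even, it is not divisible by $2$, by
Lemma~\ref{lem:cells}(1).

\medskip
\emph{The elements $\eta$, $\eta^2$, $\eta^3$, $\nu$, $2\nu$.} Take $\hat\eta$,
$\hat\eta^2$, $\hat\eta^3$, $\hat\nu$ and $\hat2\hat\nu$.

\medskip
\emph{The multiples of $\sigma$.} Choose $\gamma\in\pi_7$ so that
$\hat\sigma=N(\sigma)-\gamma\ell_7$ is $K$--trivial. It is a lift of $\sigma$,
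since $16\gamma=0$. By Lemma~\ref{lem:cells}(1), $U(\ell_7)$ is a multiple of
$8\sigma$, so $U(\hat\sigma)=\sigma^2$.

Since $\eta\sigma^2=\nu\sigma^2=0$, Lemma~\ref{lem:divide} gives $K$--trivial
elements $x$ and $x'$ with $ax=\hat2\hat\sigma$ and $ax'=\hat\eta\hat\sigma$.
The first is a lift of $2\sigma$ of weight $9$, so $U(x)$ is the non-zero
element $\eta_4$ of $C_{16}$. The second is a lift of $\eta\sigma$ of weight
$10$, so $U(x')$ generates $C_{18}$. For $4\sigma$, $8\sigma$ and
$\eta^2\sigma$, take $\hat2x$, $\hat2^2x$ and $\hat\eta x'$.

\medskip
From now on, to \emph{divide} a lift means to apply Lemma~\ref{lem:divide}.
Whenever we keep track of an Adams filtration, the pair in question is good by
(S2).

\medskip
\emph{The element $\mu$.} By (S4), we can choose $\gamma\in F^4\pi_9$ so that
$N(\mu)-\gamma\ell_9$ is $K$--trivial. This is a lift of $\mu$ of weight $9$,
and it lies in $F^5$. We divide it five times. In weight $w$, the underlying map
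$\beta$ lies in $C_{9+w}\cap F^5$.
\begin{itemize}
\item For $w=9$ and $w=10$, this group is zero.
\item For $w=11$ we have $2\beta=0$, so $\beta$ is $0$ or
$4\kb=U(\kappa y_{\nu^2})$.
\item For $w=12$, the class $\beta$ is $0$ or $\eta\kb=U(\kb y_\eta)$.
\item For $w=13$, the class $\beta$ is $0$ or $\eta^2\kb=U(\hat2\,\kb y_\eta)$.
\end{itemize}
The three products on the right are $K$--trivial and lie in $F^5\cap\ker\Phi$,
by Lemma~\ref{lem:y}. Subtracting them where necessary makes each division
possible. We obtain a $K$--trivial lift $\hat\mu\in F^5$ of weight $14$. Its
underlying map lies in $C_{23}\cap F^5$ and is not divisible by $2$, so it is an
odd multiple of $\nu\kb$.

\medskip
\emph{The element $\eta\mu$.} The lift $\hat\eta\hat\mu-\nu\kb\,y_\nu$ has
weight $16$ and underlying map zero. It is $K$--trivial and lies in $F^6$. As
$C_{27}=0$, we can divide it twice. The result is a $K$--trivial lift $x\in F^6$
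of weight $18$, and $U(x)$ is the non-zero element $\kappa^2$ of $\pi_{28}$.

\medskip
\emph{The element $\eta^2\mu$.} With $x$ as just constructed, $\hat\eta x$ is a
$K$--trivial lift of weight $20$ which lies in $F^7$. The groups $C_{31}$ and
$C_{32}$ meet $F^7$ trivially, so we can divide it twice. In weight $22$ the
underlying map is the non-zero element $\eta\bar q$ of $C_{33}\cap F^7$.

\medskip
\emph{The element $\zeta$.} Choose $\gamma\in\pi_{11}$ so that
$a^2N(\zeta)-\gamma\ell_9$ is $K$--trivial. This is a lift of $\zeta$ of weight
$9$, and it lies in $F^5$. Its underlying map is in
$\pi_{11}\cdot\pi_9\subseteq F^8\pi_{20}=0$, so we can divide it. In weights
$10$ and $11$, the only possible non-zero underlying maps are $\eta\kb$ and
$\eta^2\kb$. Lemma~\ref{lem:cells}(2) excludes both, since
$\eta^2\kb\notin2\pi_{22}$ and $\eta^3\kb=4\nu\kb\neq0$. We reach a $K$--trivial
lift $x$ of weight $12$, with $U(x)=m\nu\kb$ for some integer $m$.

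By \eqref{eq:nu} and \eqref{eq:24}, we have
$m\nu^2\kb\in2\pi_{26}+\eta\pi_{25}\subseteq F^7$. So $m$ is even. Also
$U'(x)\in C_{24}$, say $U'(x)=m'\eta\sigma\eta_4$. Then both $U$ and $U'$ vanish
on the $K$--trivial lift
$$x-\tr\bigl(\tfrac m2\,\nu\kb+m'\sigma\eta_4\bigr).$$
So we can divide it twice, now with $f=0$, and a third time because $C_{25}=0$.
We obtain a $K$--trivial lift $\hat\zeta$ of weight $15$, and $U(\hat\zeta)$ is
the non-zero element $\nu^2\kb$ of $C_{26}$.

\medskip
\emph{The element $2\zeta$.} We have $U(\hat2\hat\zeta)=\eta\nu^2\kb=0$, so
$2\zeta$ has a lift of weight $17$. Its underlying map is the non-zero element
$\kappa^2$ of $\pi_{28}$.
\end{proof}

\end{document}
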